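# Two-Qubit Gates with Certified Fidelity above 99.999% for Group-IV Color Centers in Diamond

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum-network node based on a group-IV color center needs accurate gates between its electron spin and a nuclear memory. For a germanium-vacancy (GeV) center with a strongly coupled ¹³C spin, numerical optimal control has reached fidelities of 99.91–99.94% under realistic dephasing. We construct explicit microwave sequences for both CNOT gates and for SWAP, with the same Hamiltonian, noise, amplitude limit and figure of merit. We prove that all three have fidelity above 99.999%. The errors are at least 79 times smaller than the optimal-control values, and the gates are 8–18% longer.

## I. Introduction

Group-IV color centers in diamond combine an efficient optical interface with long-lived nuclear memories [1,2]. Storing and processing entanglement in such a node requires electron–nuclear gates. These are hard to make accurate, because the electron has spin 1/2 and dephases within microseconds, and the hyperfine coupling cannot be switched off [3].

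Frey et al. [4] treated this problem for a GeV center with one ¹³C spin by dCRAB optimal control. Under Ornstein–Uhlenbeck (OU) dephasing they found errors between $5.8\times10^{-4}$ and $8.6\times10^{-4}$ for the CNOT and SWAP gates. For a gate that equals SWAP only up to local operations, they found $1.8\times10^{-4}$. To our knowledge these are the best values for this register under noise. A follow-up study [5] reaches much smaller errors, but omits the noise. It also argues that the finite pulse length makes dynamical decoupling an unpromising route for strongly coupled spins. Experiments on other registers have reached about 99.9% with an NV center [6] and 99.5% in a subspace benchmark with a ¹¹⁷SnV center [7].

Here we show that decoupling sequences do work at strong coupling, and that they bring the error of all three gates below $10^{-5}$ with the noise included. We use a short composite pulse whose action on the nucleus is computed in closed form and made part of the gate.

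Several ingredients are known:

- Nuclear spins can be controlled through the electron alone [8–10], also within decoupling sequences [11] with unequal delays [12].
- Our π pulse is a SCORPSE pulse [13] with an extra central $2\pi$ rotation. It is close to the second-order pulse of Ref. [14], and is retuned to a finite offset in the spirit of Ref. [15].
- Random pulse phases prevent the coherent accumulation of pulse errors [16].

Our contributions are the finite-amplitude sequences for the complete gates and the proof of their error bounds. We report no simulations. Every number for our gates is an evaluation of formulas given below.

We first describe the system and the gate set. We then introduce the pulses, bound their errors and present the gates. The arithmetic is collected in the appendices.

## II. System

We adopt the model of Ref. [4]. In the rotating frame of the electron,

$$
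H=-\omega I_z+2S_z(aI_z+bI_x)+\beta(t)S_z+\Omega(t)\,[S_y\cos\phi-S_x\sin\phi].\tag{1}
$$

The couplings are $2a=A_{zz}=2\pi\times2.86234$ MHz and $2b=A_{zx}=2\pi\times0.60281$ MHz. The Larmor frequency is $\omega=2\pi\times1.04$ MHz, and $|\Omega(t)|\le\Omega=2\pi\times15$ MHz. The noise is a stationary Gaussian process with covariance $\sigma_\beta^2e^{-|t-t'|/t_c}$, where

$$
\sigma_\beta=\frac{\sqrt2}{2T_2^*}=0.4586\ \mu\text{s}^{-1},\qquad t_c=\frac{T_2^3}{6T_2^{*2}}=15.52\ \text{s}.
$$

We write $\sigma_k$ and $\tau_k$ for the electron and nuclear Pauli matrices. We set $Y(\theta)=e^{-i\theta S_y}$, $Z(\theta)=e^{-i\theta S_z}$ and $Z_n(\theta)=e^{-i\theta I_z}$.

Two-qubit operators are written as $2\times2$ block matrices in the electron basis $\uparrow,\downarrow$. For $\beta=\phi=0$, the blocks of any propagator are quaternions $(w,x,y,z)=w+x\mathbf i+y\mathbf j+z\mathbf k$, with $(\mathbf i,\mathbf j,\mathbf k)=-i(\tau_x,\tau_y,\tau_z)$. Their Euclidean norm equals the operator norm, and transposition reverses the sign of $y$. For a unit quaternion $g$,

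$$
gqg=2\,\mathrm{Re}(gq)\,g-\bar q.\tag{2}
$$

During a delay with the electron in state $s$, the nucleus undergoes the rotation

$$
R_s(t)=\cos\frac{\omega_st}{2}+n_s\sin\frac{\omega_st}{2},\qquad \omega_{\uparrow,\downarrow}\,n_{\uparrow,\downarrow}=\pm b\,\mathbf i+(\pm a-\omega)\,\mathbf k .
$$

Here $\omega_\uparrow=2\pi\times0.4938208$ MHz and $\omega_\downarrow=2\pi\times2.4894831$ MHz.

## III. Quantum Node Requirements

Our targets are the gates C$_e$NOT$_n$, C$_n$NOT$_e$ and SWAP. They are defined in the bare product basis, with $\downarrow$ as the active control state. We realize them up to a global phase only, so no local correction remains to be applied.

As in Ref. [4], the fidelity of the evolution $U$ with a target $V$ is

$$
\mathcal F=\mathbb E\,\big|\tfrac14\mathrm{Tr}\,V^\dagger U\big|^2 .
$$

The average runs over the noise and over the pulse signs introduced below. For random operators we use the norm $\|A\|=(\mathbb E\,\mathrm{Tr}A^\dagger A/4)^{1/2}$, and $|A|$ denotes the operator norm. Since $1-|z|^2\le2(1-\mathrm{Re}\,z)$,

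$$
1-\mathcal F\le\|U-e^{i\gamma}V\|^2\tag{3}
$$

for any phase $\gamma$, which may depend on the signs.

## IV. Composite-Pulse Control

### A. Pulses

Let $\kappa=\sqrt{a^2+b^2}$, $\nu=\sqrt{\Omega^2+\kappa^2}$ and $\sin(\alpha/2)=\nu/2\Omega$. We use three pulses, described here for $\phi=0$.

- **The π/2 pulse $Q$** has amplitudes $+\Omega,-\Omega,+\Omega$ for the times $\pi/\nu$, $(\pi-\alpha/2)/\nu$ and $\alpha/\nu$. These are 33.176, 27.618 and 11.117 ns. We write $Q^R$ for the same segments in reverse order.
- **The π pulse $P=QQ^R$** lasts 143.82 ns.
- **The junction pulse $J$** has amplitude $\Omega$ for the time $t_J=(2/\nu)\arcsin(\nu/\sqrt2\,\Omega)=16.688$ ns.

These durations make the pulses exact when $\omega=\beta=0$. In that case the electron sees a static detuning $d=\pm\kappa$, and the two central segments of $P$ give $-1$. What remains is a product $gqg$ of electron rotations, by $\alpha$ about $(0,\Omega,d)/\nu$ and by $2\pi-\alpha$ about $(0,-\Omega,d)/\nu$. Here

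$$
\mathrm{Re}(gq)=-1+\frac{2\Omega^2}{\nu^2}\sin^2\frac\alpha2=-\frac12,
$$

so Eq. (2) gives $P=Y(\pi)$ for both signs of $d$. Now write $Q=Z(\gamma)Y(\theta)Z(\gamma')$. The diagonal of $QQ^R$ has modulus $|\cos\theta\cos\gamma'-i\sin\gamma'|$, which must vanish. Hence $Q$ is $Y(\pi/2)$ followed by a $z$ rotation.

### B. Error of a single pulse

At the actual Larmor frequency the pulses also rotate the nucleus. We include these rotations in the ideal operations

$$
Q_{\rm id}=Me^{-i\beta\bar t_QS_z}\,Y(\tfrac\pi2),\qquad
P_{\rm id}=\begin{pmatrix}0&-p^T\\p&0\end{pmatrix},\qquad
J_{\rm id}=U_0(\bar t_J)\,Z_n(\zeta)\,Y(\tfrac\pi2)\,U_0(\bar t_J),\tag{4}
$$

and $Q^R_{\rm id}=\sigma_zQ_{\rm id}^T\sigma_z$. Here $M=\mathrm{diag}(M_\uparrow,M_\downarrow)$ and $p=M_\downarrow M_\uparrow^T$, with

$$
\begin{aligned}
M_\uparrow&=(0.998833,\ 0.047287,\ 0.000797,\ -0.009758),\\
M_\downarrow&=(0.894922,\ -0.045839,\ -0.000771,\ -0.443861).
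\end{aligned}
$$

The operator $U_0$ is the undriven evolution, including noise. The constants are

$$
\bar t_Q=49.811\ \text{ns},\qquad \bar t_J=\frac{\arcsin(\kappa/\Omega)}{\kappa}=10.627\ \text{ns},\qquad \zeta=\omega(2\bar t_J-t_J)=1.7095^\circ .
$$

In Eq. (4), $\beta$ is frozen at the start of $Q$, at the end of $Q^R$, and at the center of $J$.

**Lemma 1.** *Write $P=F+L$, where $F$ flips the electron and $L$ does not. Under the noise of Sec. II,*

$$
\|L\|\le7.5\times10^{-4},\qquad\|F-P_{\rm id}\|\le3.5\times10^{-5},
$$
$$
\|Q-Q_{\rm id}\|,\ \|Q^R-Q^R_{\rm id}\|\le3.8\times10^{-4},\qquad\|J-J_{\rm id}\|\le2.2\times10^{-4}.
$$

The proof is given in Appendices A and B.

### C. Error of a sequence

A *block* consists of delays separated by π pulses. It is *balanced* if the alternating sum of its delays vanishes, where an adjacent $Q$ or $Q^R$ adds $\bar t_Q$ to a delay. With ideal pulses, a balanced block cancels static noise to all orders.

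The largest error in Lemma 1 is $L$. To keep it from accumulating, we give each π pulse an independent, uniformly random overall sign. Reversing the drive maps $P$ to $\sigma_zP\sigma_z=-(F-L)$, so the ideal gate does not change.

**Lemma 2.** *Consider a sequence of balanced blocks containing $n$ π pulses. Let $\delta_{\rm nuc}$ bound the distance between its ideal noise-free version and the target, up to a global phase. Let $\delta_{\pi/2}$ be the sum of the bounds in Lemma 1 for its separate $Q$, $Q^R$ and $J$ pulses. Then*

$$
1-\mathcal F\le n\,(7.5\times10^{-4})^2+\big(3.5\times10^{-5}\,n+\delta_{\pi/2}+\delta_{\rm nuc}+\delta_{\rm drift}\big)^2.\tag{5}
$$

*Here $\delta_{\rm drift}$ is the sum over blocks of $\sigma_\beta s_{\max}\sqrt{T/2t_c}$, where $T$ is the duration of the block and $s_{\max}$ is the largest modulus of a partial alternating sum of its delays.*

*Proof.* Fix a noise path. After a global sign is removed, the $k$th π pulse is $F_k+s_kL_k$ with $s_k=\pm1$. The sign average $\bar U$ of the evolution is obtained by replacing each π pulse by $F_k$.

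Telescoping writes $U-\bar U$ as a sum of $n$ terms. The $k$th term contains $s_kL_k$, the actual later pulses and the averaged earlier pulses. For $k<l$, the inner product of terms $k$ and $l$ is odd in $s_k$, so it averages to zero. All other factors are contractions. Averaging over the noise as well gives

$$
\|U-V\|^2=\|U-\bar U\|^2+\|\bar U-V\|^2\le\sum_k\|L_k\|^2+\|\bar U-V\|^2 .
$$

Next replace the pulses in $\bar U$ by their ideal versions, one at a time. This costs at most $3.5\times10^{-5}n+\delta_{\pi/2}$.

The remaining noise in each block is a single factor $e^{-i\Phi S_z}$ with $\Phi=\int\beta\,ds$. The signed time $s(t)$ vanishes at both ends of the block. The OU spectrum at frequency $f$ is at most $2\sigma_\beta^2/(t_cf^2)$, so Parseval's identity gives

$$
\mathbb E\,\Phi^2\le\frac{2\sigma_\beta^2}{t_c}\int s(t)^2\,dt .
$$

Since $|e^{-i\Phi S_z}-1|\le|\Phi|/2$, removing these factors costs at most $\delta_{\rm drift}$. What is left differs from the target by at most $\delta_{\rm nuc}$, and Eq. (3) completes the proof. ∎

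The bound is an average over sign patterns, so at least one fixed pattern also satisfies it.

## V. Results

### A. CNOT and SWAP gates under dephasing

We use the four palindromic blocks of Table I.

**Table I.** Delays in ns. For $C$, $D$ and $C'$, the last entry is the central delay, and the preceding entries then repeat in reverse order.

| Block | Delays $t_1,t_2,\dots$ | π pulses | $s_{\max}$ (µs) |
|---|---|---|---|
| $C$ | 363.37, 495.99, 411.63, 416.85, 275.68 | 8 | 0.364 |
| $D$ | 490.00, 359.72, 301.17, 451.30, 320.89, 701.70 | 10 | 0.540 |
| $B$ | 513.37, 354.37, 354.37, 513.37 | 3 | 0.514 |
| $C'$ | 301.47, 441.53, 410.89, 407.62, 273.58 | 8 | 0.302 |

The alternating sums vanish for $C$, $B$ and $C'$. For $D$ the sum is $-99.62$ ns, which cancels the $2\bar t_Q$ from its two end pulses.

Set $\xi=-38.0438^\circ$ and $\eta=-\xi-\zeta=36.3343^\circ$. The last π pulse of $C$, $D$ and $C'$ has phase $\phi=45^\circ$. All other phases are zero unless stated below, apart from the random signs. The gates are:

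- **C$_e$NOT$_n$:** the block $C$.
- **C$_n$NOT$_e$:** $Q$, then $D$, then $Q^R$ with $\phi=180^\circ$.
- **SWAP:** the sequence $B,J,C',J,B$. The four delays next to a $J$ are shortened by $\bar t_J$. The first π pulse has $\phi=\xi/2$, and the last has $\phi=-90^\circ-\xi/2$.

**Theorem.** *In the model of Sec. II, these sequences satisfy the bounds in Table II. In particular, all three gates have $\mathcal F>99.999\%$.*

**Table II.** Proven bounds, compared with the best value for each gate in Ref. [4].

| Gate | Duration (µs) | $1-\mathcal F$ at most | Duration in [4] (µs) | $1-\mathcal F$ in [4] | Error reduction |
|---|---|---|---|---|---|
| C$_e$NOT$_n$ | 4.80 | $4.7\times10^{-6}$ | 4.45 | $8\times10^{-4}$ | ≥ 170 |
| C$_n$NOT$_e$ | 6.13 | $7.3\times10^{-6}$ | 5.2 | $5.8\times10^{-4}$ | ≥ 79 |
| SWAP | 8.87 | $9.7\times10^{-6}$ | 8.2 | $8.6\times10^{-4}$ | ≥ 88 |

*Proof.* Appendix C evaluates the ideal blocks with all phases set to zero. Up to global phases,

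$$
\begin{aligned}
C&\simeq\mathrm{diag}(1,-i\tau_x), & C'&\simeq Z_n(\eta)\,\mathrm{diag}(1,-i\tau_x)\,Z_n(\eta),\\
M^TDM&\simeq\mathrm{diag}(i\tau_z,1), & B&\simeq Z_n(\xi)\,B_0\,Z_n(\xi),
\end{aligned}\tag{6}
$$

where $B_0=\sigma_ye^{i\pi\sigma_z\tau_y/4}$. The errors are below $6\times10^{-5}$ for $C$, $D$ and $B$, and below $10^{-4}$ for $C'$.

A phase $\phi$ turns $P_{\rm id}$ into $Z(2\phi)P_{\rm id}=P_{\rm id}Z(-2\phi)$. A final $45^\circ$ pulse therefore multiplies a block by $Z(\pi/2)\propto\mathrm{diag}(1,i)$. This turns $C$ into C$_e$NOT$_n$.

The same phase turns $M^TDM$ into $\mathrm{diag}(\tau_z,1)$. The full second sequence is then $Y(-\frac\pi2)\,\mathrm{diag}(\tau_z,1)\,Y(\frac\pi2)$. It applies $\tau_z$ when $\sigma_x=-1$ and the identity when $\sigma_x=+1$, which is C$_n$NOT$_e$.

In the SWAP sequence, the factors $U_0(\bar t_J)$ restore the shortened delays. The nuclear rotations at each junction cancel because $\xi+\zeta+\eta=0$. Appendix D shows that the rest of the product is SWAP.

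It remains to insert the following values into Eq. (5). The last four columns are in units of $10^{-4}$.

| Gate | $n$ | First term | $3.5\times10^{-5}n$ | $\delta_{\pi/2}$ | $\delta_{\rm nuc}$ | $\delta_{\rm drift}$ |
|---|---|---|---|---|---|---|
| C$_e$NOT$_n$ | 8 | $4.50\times10^{-6}$ | 2.8 | 0 | 0.6 | 0.7 |
| C$_n$NOT$_e$ | 10 | $5.63\times10^{-6}$ | 3.5 | 7.6 | 0.6 | 1.2 |
| SWAP | 14 | $7.88\times10^{-6}$ | 4.9 | 4.4 | 2.2 | 1.8 |

This gives the bounds in Table II. ∎

The full SWAP also improves, by a factor of at least 18, on the best gate in Ref. [4] that is only locally equivalent to SWAP. That gate is faster, at 4.825 µs.

If local corrections are acceptable, the block $B$ alone is equivalent to a CNOT. It takes 2.17 µs, and Eq. (5) bounds its error by $1.8\times10^{-6}$.

### B. Noise strength and hardware requirements

For the coupling $\beta S_z$, a Ramsey decay $e^{-(t/T_2^*)^2}$ corresponds to twice the value of $\sigma_\beta$ stated in Ref. [4]. Evaluating Appendix B with the doubled value gives

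$$
\|L\|\le1.09\times10^{-3},\quad\|F-P_{\rm id}\|\le1.57\times10^{-4},\quad\|Q-Q_{\rm id}\|\le5.6\times10^{-4},\quad\|J-J_{\rm id}\|\le4.4\times10^{-4}.
$$

The same three sequences then have errors below $3.1\times10^{-5}$.

The gain comes with hardware costs. Our pulses switch abruptly, whereas those of Ref. [4] are band-limited and smoothly ramped. The delays also need fine resolution: an error of 0.1 ns in one delay can add $8\times10^{-4}$ to $\delta_{\rm nuc}$. Like the benchmark, our model excludes amplitude errors, spin relaxation and further resolved nuclear spins.

## VI. Conclusion

We have given explicit CNOT and SWAP sequences for a GeV–¹³C node and proved that their errors under OU dephasing are below $10^{-5}$. The errors near $10^{-3}$ found so far are therefore not imposed by the dephasing, the strong hyperfine coupling or the amplitude limit. We do not claim that our durations or errors are optimal.

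The pulse formulas and the argument of Lemma 2 apply to any spin-1/2 center with $\kappa<\sqrt3\,\Omega$. For another register, the constants of Lemma 1 and the delays must be recomputed.

## Appendix A: Pulse propagators

In Appendices A and B we set $\Omega=1$. Then $a=0.0954113$, $b=0.0200937$, $\omega=0.0693333$ and $\sigma_\beta=0.0048655$. The segments of $Q$ last $u_1=3.126765$, $u_2=2.602910$ and $u_3=1.047709$, with total $T_Q=6.777384$.

Consider a segment with amplitude $s=\pm1$ and $\beta=0$, and define $K_s=aS_z+2sS_yI_z$ and $r=\sqrt{1+a^2}$. Direct multiplication gives

$$
[H,K_s]=0,\qquad K_s^2=r^2/4,\qquad 4H^2=\nu^2+\omega^2-4\omega K_s .
$$

With $\lambda_\pm=\sqrt{(r\pm\omega)^2+b^2}$, the propagator is therefore

$$
E=e^{-iHt}=\sum_\pm\Big(\frac12\mp\frac{K_s}{r}\Big)\Big[\cos\frac{\lambda_\pm t}{2}-\frac{2iH}{\lambda_\pm}\sin\frac{\lambda_\pm t}{2}\Big].
$$

Its blocks are listed below in units of $10^{-6}$, with $E_{\uparrow\downarrow}=-E_{\downarrow\uparrow}^T$. The last row is Eq. (4) at $\beta=0$.

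| | $E_{\uparrow\uparrow}$ | $E_{\downarrow\downarrow}$ | $E_{\downarrow\uparrow}$ |
|---|---|---|---|
| $E_1$ | (10272, 20107, 0, 94376) | (−10275, −19846, 0, −94431) | (989438, 0, −1372, −107672) |
| $E_2$ | (267346, 19373, 0, 67859) | (250821, −19209, 0, −114778) | (−957103, 0, 858, 86599) |
| $E_3$ | (865814, 10051, 0, 16275) | (862349, −10039, 0, −79073) | (499670, 0, −65, −18156) |
| $J$ | (706368, 14222, 0, 29009) | (699015, −14182, 0, −105723) | (706056, 0, −212, −38536) |
| $J_{\rm id}$ | (706368, 14224, 0, 29008) | (699015, −14181, 0, −105723) | (706056, −6, −282, −38535) |

Let $Q_0=E_3E_2E_1Y(-\pi/2)$. We define $M_\uparrow$ and $M_\downarrow$ as its normalized diagonal blocks, whose values appear in Sec. IV B. The off-diagonal blocks are $(-2,-289,105,-3)\times10^{-6}$ and $(2,-305,-31,0)\times10^{-6}$. The off-diagonal part $L_0$ thus satisfies $|L_0|\le3.08\times10^{-4}$. The last two rows give $|J-J_{\rm id}|\le7.3\times10^{-5}$ at $\beta=0$.

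## Appendix B: Dephasing during the pulses

**Freezing the noise.** We have $\mathbb E[\beta(t)-\beta(0)]^2\le2\sigma_\beta^2t/t_c$. By Duhamel's formula, freezing $\beta$ changes $Q$ by at most

$$
\tfrac13\sigma_\beta\sqrt{2T_Q^3/t_c}<1.1\times10^{-6}
$$

in the norm $\|\cdot\|$. For constant $\beta$, the Dyson series reads

$$
QY(-\tfrac\pi2)=Q_0+\beta Q_1+\beta^2Q_2+\mathcal R,\qquad|\mathcal R|\le\frac{(|\beta|T_Q/2)^3}{6}\le6.5|\beta|^3 .
$$

**First order.** For $G=S_x-(2b/\omega)S_yI_y$, the Heisenberg equations give $r^2S_z=s\dot G+aK_s$. Let $G_k$ be the Heisenberg operator at the end of segment $k$, with $G_0=G$. Let $K^{(k)}$ be the conserved operator on that segment. Then

$$
r^2\int_0^{T_Q}S_z(t)\,dt=-G_0+2G_1-2G_2+G_3+a\sum_{k=1}^3u_kK^{(k)} .
$$

After conjugation by $Y(\pi/2)$, each operator has the form $\frac12\begin{pmatrix}c&q\\\bar q&-c\end{pmatrix}$. The matrices of Appendix A give:

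| | $c$ | $q$ |
|---|---|---|
| $G_0$ | −1 | (0, 0, −0.2898, 0) |
| $G_1$ | 0.9992 | (0.0013, 0.0626, −0.2858, −0.0001) |
| $G_2$ | −0.8647 | (0.4853, 0.0831, −0.2716, −0.1419) |
| $G_3$ | 0.0000 | (0.9018, 0.0433, −0.2813, −0.4355) |
| $K^{(1)}$ | 0 | (0.0954, 0, 0, 1) |
| $K^{(2)}$ | 0.0000 | (−0.2826, 0.0075, 0.0008, −0.9639) |
| $K^{(3)}$ | 0.0954 | (0.4346, −0.0205, −0.0038, 0.9004) |
| $\int S_z\,dt$ | 4.6946 | (−0.0639, 0.0021, −0.0198, −0.0030) |

The last value of $c$ defines $\bar t_Q$. Thus $Q_1=-iQ_0(\bar t_QS_z+\Lambda)$, where $\Lambda$ is off-diagonal and $|\Lambda|\le0.03355$. The diagonal part of $Q_1+i\bar t_QMS_z$ is below $2\times10^{-5}$, and its off-diagonal part is below $0.0343$.

**Second order.** In the frame of the nuclear Larmor precession, the hyperfine vector turns slowly. We compare with a reference model, marked by a star, in which this vector is fixed at its mid-pulse direction. The two Hamiltonians differ by at most $\frac12b\omega|t-T_Q/2|$. This integrates to $\epsilon=b\omega T_Q^2/8\le0.0080$, so

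$$
|Q_0-Q_0^*|\le\epsilon,\qquad|Q_2-Q_2^*|\le\epsilon\,T_Q^2/8\le0.046 .
$$

The reference model is the two-level problem of Sec. IV A, so $Q_0^*$ is block diagonal. Write its Heisenberg operator as $S_z(t)=\mathbf n(t)\cdot\mathbf S$. As in the space-curve formalism [17], define

$$
\boldsymbol\Delta=\int\mathbf n\,dt,\qquad\boldsymbol{\mathcal A}=\frac12\iint_{t>t'}\mathbf n(t)\times\mathbf n(t')\,dt\,dt' .
$$

Then $Q_2^*=-Q_0^*\,[\,|\boldsymbol\Delta|^2/8+iY(\frac\pi2)\,\boldsymbol{\mathcal A}\cdot\mathbf S\,Y(-\frac\pi2)\,]$.

Consider a segment with rotation axis $\mathbf m$ and angle $\vartheta=\nu u$. Let $\mathbf e$ be the unit vector along the part of $\mathbf n$ perpendicular to $\mathbf m$ at mid-segment. Integration gives

$$
\boldsymbol\Delta_k=\frac{\kappa u}{\nu}\mathbf m+\frac{2}{\nu^2}\sin\frac\vartheta2\,\mathbf e,\qquad
\boldsymbol{\mathcal A}_k=\frac{\vartheta-\sin\vartheta}{2\nu^4}\mathbf m-\frac{2\kappa}{\nu^4}\Big(\sin\frac\vartheta2-\frac\vartheta2\cos\frac\vartheta2\Big)\mathbf e .
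$$

For $d=\kappa$, in the initial frame, the values are:

| $k$ | $\boldsymbol\Delta_k$ | $\boldsymbol{\mathcal A}_k$ |
|---|---|---|
| 1 | (−1.981, 0.302, 0.029) | (0.191, 1.534, 0.150) |
| 2 | (−1.847, −0.099, −0.549) | (0.116, −1.002, −0.268) |
| 3 | (−0.866, −0.206, 0.456) | (−0.001, 0.083, 0.036) |

Hence $\boldsymbol\Delta=(-4.6946,-0.0031,-0.0640)$ and

$$
\boldsymbol{\mathcal A}=\sum_k\boldsymbol{\mathcal A}_k+\frac12\sum_{k>l}\boldsymbol\Delta_k\times\boldsymbol\Delta_l=(0.395,\ 0.089,\ -0.942).
$$

The case $d=-\kappa$ follows by conjugation with $\sigma_y$ and gives the same magnitudes. The $x$ component of $\boldsymbol{\mathcal A}$ contributes $0.198$ to the diagonal part of $Q_2+M\bar t_Q^2/8$. The other components contribute $0.474$ to its off-diagonal part. The remaining terms contribute at most

$$
0.046+(\epsilon+3.1\times10^{-4})\frac{\bar t_Q^2}{8}+\frac{\big|\bar t_Q^2-|\boldsymbol\Delta|^2\big|}{8}<0.070 .
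$$

The two parts are therefore bounded by $0.27$ and $0.55$.

**Bounds for $Q$.** Write $QY(-\pi/2)=Me^{-i\beta\bar t_QS_z}+C_Q+L_Q$, with $C_Q$ diagonal and $L_Q$ off-diagonal. Including the third-order remainder of the exponential,

$$
|C_Q|\le10^{-7}+2\times10^{-5}|\beta|+0.27\beta^2+8.7|\beta|^3 .
$$

Apart from $\mathcal R$, the operator $L_Q$ has a part even in $\beta$, bounded by $3.08\times10^{-4}+0.55\beta^2$, and an odd part, bounded by $0.0343|\beta|$. These two parts are orthogonal after averaging. Using $\mathbb E\beta^4=3\sigma_\beta^4$ and $\mathbb E\beta^6=15\sigma_\beta^6$, and adding the freezing error, we obtain

$$
\|C_Q\|\le1.7\times10^{-5},\qquad\|L_Q\|\le3.75\times10^{-4},\qquad(\mathbb E|L_Q|^4)^{1/2}<5\times10^{-7}.
$$

The parts $C_Q$ and $L_Q$ are orthogonal, which proves the bound on $Q$. Since $\sigma_zH^T\sigma_z=H$, the pulse $Q^R$ equals $\sigma_zQ^T\sigma_z$ evaluated on the reversed noise path. It therefore obeys the same bounds.

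**Bounds for $P$.** Let $V_Q=Me^{-i\beta\bar t_QS_z}$, with $\beta$ taken at the center of $P$. Let primes refer to the reversed half. Then

$$
P=(V_Q+C_Q+L_Q)\,Y(\pi)\,(V_Q+C_Q'-L_Q')^T,\qquad V_QY(\pi)V_Q^T=P_{\rm id}.
$$

The diagonal parts $V_Q+C_Q$ and $V_Q+C_Q'$ are contractions. Hence $\|L\|\le2\times3.75\times10^{-4}$ and $\|F-P_{\rm id}\|\le2\times1.7\times10^{-5}+5\times10^{-7}$.

**Bound for $J$.** In the reference model with detuning $d$, the pulse is $Z(\gamma)Y(\theta)Z(\gamma)$. With $\nu_d=\sqrt{1+d^2}$,

$$
\sin\frac\theta2=\frac{\sin(\nu_dt_J/2)}{\nu_d},\qquad\tan\gamma=\frac{d}{\nu_d}\tan\frac{\nu_dt_J}{2}.
$$

The ideal operation has $\theta=\pi/2$ and $\gamma=\bar t_Jd$. At $d=\pm\kappa$ the two agree, and their derivatives differ by $|\partial_d\theta|=0.0420$ and $|\partial_d\gamma-\bar t_J|=0.0009$.

The integrated Hamiltonian differences from the reference model are $4.3\times10^{-4}$ for $J$ and $4.6\times10^{-4}$ for $J_{\rm id}$. They change the difference of the first derivatives by less than $10^{-3}$. The second-order remainders sum to at most $(t_J^2/8+\bar t_J^2/2)\beta^2$. Therefore

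$$
|J-J_{\rm id}|\le7.3\times10^{-5}+0.023|\beta|+0.82\beta^2 .
$$

Averaging and adding the freezing error, which is below $10^{-7}$, gives $2.2\times10^{-4}$. This completes the proof of Lemma 1.

## Appendix C: Nuclear rotations of the blocks

We use nuclear axes tilted about $y$ so that $n_\downarrow$ points along $-z$. In these axes the bare unit $\mathbf i$ is $(0,0.992644,0,0.121071)$, and

$$
p=(0.891714,\ 0.050939,\ -0.022919,\ -0.449139),\qquad n_\uparrow=(0,\ 0.509959,\ 0,\ 0.860199).
$$

The rotations $R_\downarrow(t)$ and $W(t)=pR_\uparrow(t)p^T$ have no $y$ component. As triples $(w,x,z)$ they are

$$
R_\downarrow(t)=\Big(\cos\frac{\omega_\downarrow t}{2},\ 0,\ -\sin\frac{\omega_\downarrow t}{2}\Big),
$$
$$
W(t)=(0.591358,\,0.111433,\,-0.798673)\cos\frac{\omega_\uparrow t}{2}+(0.655206,\,0.510977,\,0.556424)\sin\frac{\omega_\uparrow t}{2}.
$$

For $C$, $C'$ and $D$ we work outward from the central delay $t_m$. Set $N_m=g_m$ and $N_k=g_kN_{k+1}g_k$, evaluated by Eq. (2). If the electron starts in $\downarrow$, then $g_k=R_\downarrow(t_k)$ for odd $k$ and $g_k=W(t_k)$ for even $k$. If it starts in $\uparrow$, the two cases are exchanged.

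Up to a common sign, the block rotates the nucleus by $N_1$ in the first case and by $p^{-1}N_1(p^T)^{-1}$ in the second. Equation (6) therefore corresponds to the following targets for $N_1$:

| Block | Start in $\downarrow$ | Start in $\uparrow$ |
|---|---|---|
| $C$ | $-\mathbf i$ | $-pp^T$ |
| $C'$ | $-\mathbf i$ | $-pe^{\eta\mathbf k}p^T$ |
| $D$ | $(M_\downarrow M_\downarrow^T)^{-1}$ | $-M_\downarrow\mathbf kM_\downarrow^T$ |

Here $\mathbf i$ and $\mathbf k$ are the bare units. The recursion gives the following values, in units of $10^{-5}$.

| Block | $k$ | Start in $\downarrow$ | Start in $\uparrow$ |
|---|---|---|---|
| $C$ | 5 | (−55243, 0, −83356) | (80985, 31333, −49595) |
| | 4 | (−71416, −57989, −39205) | (67068, 31333, −67232) |
| | 3 | (−76626, −57989, −27672) | (−24015, 50938, −82636) |
| | 2 | (−6827, −99265, −9995) | (−84553, 50938, 16003) |
| | 1 | (1, −99265, −12104) | (−59136, −11143, 79867) |
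| | target | (0, −99264, −12107) | (−59136, −11143, 79867) |
| $C'$ | 5 | (−53867, 0, −84252) | (80870, 31197, −49868) |
| | 4 | (−72532, −57316, −38132) | (75904, 31197, −57144) |
| | 3 | (−77251, −57316, −27336) | (−14242, 59253, −79286) |
| | 2 | (−12110, −99264, −42) | (−57838, 59253, −56071) |
| | 1 | (4, −99264, −12110) | (−95392, −2138, 29931) |
| | target | (0, −99264, −12107) | (−95390, −2135, 29937) |
| $D$ | 6 | (85472, 50439, 12262) | (70012, 0, 71403) |
| | 5 | (14136, 50439, 85183) | (78856, 61143, −6574) |
| | 4 | (8502, 61169, 78652) | (51677, 61143, −59925) |
| | 3 | (−78665, 61169, 8382) | (−60456, 57628, −54992) |
| | 2 | (−67089, −1542, 74140) | (−14325, 57628, −80460) |
| | 1 | (60178, −1542, 79851) | (−79439, 11510, −59641) |
| | target | (60177, −1543, 79852) | (−79437, 11513, −59642) |

The three-pulse block is $B=i\sigma_y\,\mathrm{diag}(N,N^T)$, where $N=R_\downarrow(t_1)W(t_2)R_\downarrow(t_2)\,pR_\uparrow(t_1)$. Its partial products, taken from the right and in units of $10^{-5}$, are:

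| Last factor applied | $(w,x,y,z)$ |
|---|---|
| $pR_\uparrow(t_1)$ | (88116, 34660, −21108, 24263) |
| $R_\downarrow(t_2)$ | (−73374, −39949, 7143, −54491) |
| $W(t_2)$ | (−68920, −57592, 41363, −14909) |
| $R_\downarrow(t_1)$ | (55688, 5279, −70710, −43256) |
| target $(e^{\xi\mathbf k}-\mathbf j)/\sqrt2$ | (55688, 5276, −70711, −43256) |

The last target equals $Z_n(\xi)e^{i\pi\tau_y/4}Z_n(\xi)$, as Eq. (6) requires.

The largest distances from the targets are about $3\times10^{-5}$ for $C$, $7\times10^{-5}$ for $C'$, $4\times10^{-5}$ for $D$ and $3\times10^{-5}$ for $B$. The larger values used in the theorem also cover the rounding of the arithmetic and of $\bar t_Q$.

## Appendix D: Assembly of the SWAP gate

Without its two end phases, the ideal SWAP sequence is $Z_n(\xi)\,\Gamma\,Z_n(\xi)$, where

$$
\Gamma=B_0\,Y(\tfrac\pi2)\,\text{C}_e\text{NOT}_n\,Y(\tfrac\pi2)\,B_0 .
$$

Conjugation by its five factors, in time order, acts as follows.

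| Input | $B_0$ | $Y(\pi/2)$ | C$_e$NOT$_n$ | $Y(\pi/2)$ | $B_0$ |
|---|---|---|---|---|---|
| $\sigma_z$ | $-\sigma_z$ | $-\sigma_x$ | $-\sigma_x\tau_x$ | $\sigma_z\tau_x$ | $\tau_z$ |
| $\sigma_x$ | $-\sigma_y\tau_y$ | $-\sigma_y\tau_y$ | $\sigma_x\tau_z$ | $-\sigma_z\tau_z$ | $\tau_x$ |
| $\tau_z$ | $\sigma_z\tau_x$ | $\sigma_x\tau_x$ | $\sigma_x$ | $-\sigma_z$ | $\sigma_z$ |
| $\tau_x$ | $-\sigma_z\tau_z$ | $-\sigma_x\tau_z$ | $\sigma_y\tau_y$ | $\sigma_y\tau_y$ | $-\sigma_x$ |

Hence $\Gamma\propto Z(\pi)\,\mathrm{SWAP}$, and the sequence equals $Z_n(\xi)Z(\pi+\xi)\,\mathrm{SWAP}$. The phase of the first π pulse inserts $Z(-\xi)$ at the input, which SWAP turns into $Z_n(-\xi)$. The phase of the last π pulse appends $Z(-\pi-\xi)$. The result is SWAP.

## References

1. C. M. Knaut et al., Nature **629**, 573 (2024).
2. N. Grimm et al., Phys. Rev. Lett. **134**, 043603 (2025).
3. H. K. C. Beukers et al., Phys. Rev. X **15**, 021011 (2025).
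4. J. Frey, K. Senkalla, P. J. Vetter, F. Jelezko, F. K. Wilhelm, and M. M. Müller, arXiv:2604.11340 (2026).
5. J. Frey, F. K. Wilhelm, and M. M. Müller, arXiv:2607.07549 (2026).
6. H. P. Bartling et al., Phys. Rev. Applied **23**, 034052 (2025).
7. Y. Han et al., arXiv:2612.32642 (2026).
8. N. Khaneja, Phys. Rev. A **76**, 032326 (2007).
9. J. S. Hodges, J. C. Yang, C. Ramanathan, and D. G. Cory, Phys. Rev. A **78**, 010303(R) (2008).
10. S. S. Hegde, J. Zhang, and D. Suter, Phys. Rev. Lett. **124**, 220501 (2020).
11. T. H. Taminiau et al., Nat. Nanotechnol. **9**, 171 (2014).
12. J. Casanova, Z.-Y. Wang, and M. B. Plenio, Phys. Rev. A **96**, 032314 (2017).
13. H. K. Cummins, G. Llewellyn, and J. A. Jones, Phys. Rev. A **67**, 042308 (2003).
14. S. Pasini, P. Karbach, C. Raas, and G. S. Uhrig, Phys. Rev. A **80**, 022328 (2009).
15. H. K. Cummins and J. A. Jones, J. Magn. Reson. **148**, 338 (2001).
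16. Z.-Y. Wang et al., Phys. Rev. Lett. **122**, 200403 (2019).
17. J. Zeng, C. H. Yang, A. S. Dzurak, and E. Barnes, Phys. Rev. A **99**, 052321 (2019).
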